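\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\begin{document}
\begin{titlepage}
\title{Quantum Backreaction and the Square of the Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
It is proved that a bilinear quantum-classical bracket which conserves the
square of the Hamiltonian is antisymmetric but has no backreaction. The
Leibniz rule, the Jacobi identity and positivity are not assumed. Under the
usual postulates on uncoupled motion, no redefinition of the square can help,
except for a two-level system with a preferred origin of phase space. For a
classical particle in a matrix potential, an equation of motion of degree $N$
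in the potential can conserve the first $2N$ powers of the energy and no more.
Aleksandrov's bracket attains this bound for $N=1$.
\end{abstract}
\end{titlepage}

In his Comment \cite{Dio} on Anderson's Letter \cite{And}, Di\'osi showed that
Anderson's bracket, which is not antisymmetric, breaks hermiticity and the
Leibniz rule. One of his tests was whether the square of a conserved quantity
is conserved. As a remedy he recommended the bracket of Aleksandrov \cite{Ale}
and of Boucher and Traschen \cite{Bou}. With $\hbar=1$ and the equation of
motion written as $\dot A=(A,H)$, it reads
\begin{equation}\label{alek}
(A,B)_0=-i[A,B]+\tfrac12\{A,B\}-\tfrac12\{B,A\},
\end{equation}
where $\{A,B\}=\partial_xA\cdot\partial_kB-\partial_kA\cdot\partial_xB$.
Salcedo \cite{Sal} then proved that no antisymmetric hybrid bracket obeys the
full Leibniz rule (see also \cite{Sah}). Under natural postulates on uncoupled
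motion, the Jacobi identity is impossible for a quantum particle \cite{Car},
though possible for a finite number of levels \cite{Gil}. Both rules can be
recovered on subalgebras by modifying the product \cite{Ami}. Conservation laws
have also been examined for completely positive dynamics \cite{Fen,Hot}.

Each of these obstructions assumes a whole structure: a product rule, a Lie
algebra or a positive evolution. I shall show that Di\'osi's test alone,
applied to the energy, already excludes backreaction. I shall then find exactly
how many moments of the energy can be saved for Hamiltonians of mechanical form.

Take a classical oscillator mode $(x,k)$ and a spin, with
$H=k\sigma_1+x\sigma_3$. The square $H^2=x^2+k^2$ is purely classical. Any
bracket that moves classical variables by Hamilton's equations, including those
of Refs.~\cite{And,Ale,Gil}, gives
$$(H^2,H)=2x\sigma_1-2k\sigma_3\neq0 .$$
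So the spread of the energy changes in a closed system. For the bracket
(\ref{alek}) the general formula, obtained by expanding $\partial(H^2)$, is
\begin{equation}\label{defect}
(H^2,H)_0=\tfrac12\,[H,\{H,H\}] .
\end{equation}
Di\'osi's own example shows a similar defect one power higher. With the
potential $V(q-x)$, the bracket (\ref{alek}) conserves $P=p+k$ and $P^2$, but
$(P^3,V)_0=\frac12[P,[P,V']]=-\frac12V'''(q-x)$.

No other choice of bracket avoids the defect in $H^2$. Let $\cC$ be the complex
polynomials, or else the smooth functions, of $x,k\in\mathbb R^n$. Let $\cQ$ be
the $d\times d$ matrices, $d\ge2$, or the polynomials in the operators $q,p$ of
a quantum particle. The hybrid variables form the algebra $\cA=\cC\otimes\cQ$
of finite sums of products $CQ$, with $C\in\cC$ and $Q\in\cQ$. Theories with a
different set of observables, such as that of Ref.~\cite{Reg}, are not
considered. A \emph{bracket} is any bilinear map $\cA\times\cA\to\cA$; it need
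not be local, continuous or hermitian. I write $A\circ B=\frac12(AB+BA)$.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that $(A,1)=0$ for all $A$, and
that $(H^2,H)=0$ for all hermitian $H$. Then the bracket is antisymmetric.
Moreover, for every classical variable $C$ and every $H$,
$$(C,H)=(C,\,d^{-1}\tr H)\ \ \text{for $d$ levels},\qquad
(C,H)=0\ \ \text{for a particle}.$$}

Thus a $d$-level system exerts no state-dependent force on the classical one.
For a quantum particle even $(x,k)=1$ is impossible.

\medskip\noindent{\it Proof.} Polarizing $(H^2,H)=0$ gives
\begin{equation}\label{cyc}
(A\circ B,G)+(B\circ G,A)+(G\circ A,B)=0 ,
\end{equation}
first for hermitian and then, by linearity, for all $A,B,G$. The choice $G=1$
yields $(A,B)+(B,A)=0$. Fix $C$ and put $t(A,B;G)=(C\,A\circ B,G)$.
Equation (\ref{cyc}) for the triple $CG,A,B$ says that
$$(CG,A\circ B)=t(G,A;B)+t(G,B;A).$$
For the triple $A\circ B,G,C$ it then gives
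$$(C,(A\circ B)\circ G)=t(G,A;B)+t(G,B;A)+t(A,B;G).$$
The right side is symmetric in $A,B,G$. Since
$(A\circ B)\circ G-A\circ(B\circ G)=\frac14[B,[A,G]]$, the map $(C,\cdot)$
vanishes on double commutators. For $d$ levels these span all traceless
variables. For a particle they span $\cA$, because
$[q,\cdot]=i\partial/\partial p$ is onto. \hfill$\square$
\medskip

An antisymmetric bracket with the Leibniz rule satisfies both hypotheses, so
Theorem 1 contains the no-go theorem for brackets of Ref.~\cite{Sal}. It also
derives the antisymmetry that Di\'osi asked for. Identities like (\ref{cyc})
are familiar in the algebra of commutativity preservers \cite{BS}; what is new
here is their consequence for backreaction. The conclusion for $d$ levels is
sharp: $-i[A,B]+d^{-1}\tr\{A,B\}$ satisfies the hypotheses and reduces to the
usual bracket within each sector. Adding noise does not help either. Suppose
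that $\dot A=L_HA$, where $L_{\lambda H}A=L_0A+\lambda(A,H)+O(\lambda^2)$ with
a bilinear first-order term, and $L_{\lambda1}=L_0$. If $(\lambda H)^2$ is
conserved for all $\lambda$ and $H$, then Theorem 1 applies to that term.

One may object that $H^2$ is the wrong square. In the first example the fully
quantized square is $x^2+k^2-\sigma_2$, and (\ref{alek}) does conserve this
variable. Let us therefore allow an arbitrary square $H\bullet H$, where
$\bullet$ is any symmetric bilinear map $\cA\times\cA\to\cA$. Denote by
$\cU=\cC+\cQ$ the space of uncoupled Hamiltonians. I require only that
\begin{equation}\label{post}
(X,A)=-(A,X)=(X,A)_0,\qquad X\bullet X=X^2\qquad(X\in\cU,\ A\in\cA).
\end{equation}
The conditions on the bracket are the postulates of Refs.~\cite{Car,Gil}; they
say that $(C,A)=\{C,A\}$ and $(Q,A)=-i[Q,A]$. The square of an interacting
Hamiltonian is left free.

\medskip\noindent{\bf Theorem 2.} {\it Assume {\rm(\ref{post})}. For a quantum
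particle, and for $d\ge3$ levels, there is a hermitian $H$ with
$(H\bullet H,H)\ne0$. The same holds for $d=2$ if $\bullet$ is translation
invariant, in the sense that
$\partial(A\bullet B)=\partial A\bullet B+A\bullet\partial B$ for each
$\partial=\partial/\partial x_j,\ \partial/\partial k_j$.}
\medskip

In particular, in these cases no modified product with the usual squares on
$\cU$ can restore the Leibniz rule for an antisymmetric bracket obeying
(\ref{post}).

The proof needs two facts. The first is Bre\v sar's theorem \cite{Bre}: an
additive map $\nu$ of a prime ring with $[\nu(Q),Q]=0$ for all $Q$ has the form
$\nu(Q)=aQ+\xi(Q)$, where $a$ and $\xi(Q)$ lie in the extended centroid. Our
algebras $\cQ$ are simple and unital with center $\mathbb C$, so $a$ and
$\xi(Q)$ are numbers.

The second fact is the classical analogue. If $\mu:\cC\to\cC$ is linear and
$\{\mu(C),C\}=0$ for all $C$, then there is a number $a$ such that every
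$\mu(C)-aC$ is constant. Indeed, polarization gives
$\{\mu(C),C'\}=\{C,\mu(C')\}$. Letting $C'$ run over the coordinates, we find
$\nabla\mu(C)=\Gamma\nabla C$ with a matrix field $\Gamma$ independent of $C$.
The curl of $\Gamma\nabla C$ vanishes. Taking $C$ with zero gradient and
arbitrary Hessian at a point, we see that $\Gamma S$ is symmetric for every
symmetric matrix $S$. Hence $\Gamma$ is a scalar function $a$. Then
$\nabla a\wedge\nabla C=0$ for all $C$, so $a$ is constant.

\medskip\noindent{\it Proof of Theorem 2.} Suppose that $(H\bullet H,H)=0$
always. Then (\ref{cyc}) holds with $\bullet$ in place of $\circ$. For
$X,Y\in\cU$ it reads
\begin{equation}\label{first}
(X\circ Y,B)=(X,Y\bullet B)_0+(Y,X\bullet B)_0 .
\end{equation}
The choices $X=Y=C$ and $X=Y=Q$ give
$$\{C\bullet B-CB,\,C\}=0,\qquad [Q\bullet B-Q\circ B,\,Q]=0 .$$
Fix $B$. Apply the two facts to the components in a basis of $\cQ$ and of
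$\cC$, respectively. We obtain $a(B)\in\cQ$ and $a'(B)\in\cC$ such that
\begin{equation}\label{form}
C\bullet B-CB-C\,a(B)\in\cQ,\qquad Q\bullet B-Q\circ B-a'(B)\,Q\in\cC
\end{equation}
for all $C$ and $Q$. (Only finitely many components of $a$ and $a'$ are
nonzero, as one sees from a single nonconstant $C$ and a single nonscalar $Q$.)
Put $\hat B=B+a(B)+a'(B)$, and let $\equiv$ denote equality modulo $\cU$. Then
$X\bullet B\equiv X\circ\hat B$ for all $X\in\cU$. Now take $X=C$, $Y=Q$ in
(\ref{first}). Since $(\cU,\cU)_0\subset\cU$, we get
$$(CQ,B)\equiv Q\circ\{C,\hat B\}-iC[Q,\hat B]=(CQ,\hat B)_0 .$$
Hence $(A,B)\equiv(A,\hat B)_0$ for all $A$ and $B$.

Next choose $A=fR$ and $B=gR'$, with $f,g\in\cC$ and $R,R'\in\cQ$. Put
$$K=\{A,B\}+\{B,A\}=\{f,g\}\,[R,R'],\qquad Z=A\bullet B-\hat A\circ\hat B .$$
For $X\in\cU$ the sum $\{X,G\}+\{G,X\}$ vanishes for every $G$. So $K$ is
unchanged when $A,B$ are replaced by $\hat A,\hat B$, and the polarized form of
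(\ref{defect}) is
$$(\hat A\circ\hat B,X)_0+(X\circ\hat A,\hat B)_0+(X\circ\hat B,\hat A)_0
=\tfrac14[X,K].$$
Subtract this from $(A\bullet B,X)+(X\bullet A,B)+(X\bullet B,A)=0$. By the
previous paragraph,
$(X\bullet A,B)\equiv(X\circ\hat A,\hat B)_0+(U,B)_0$ for some $U\in\cU$, and
likewise with $A$ and $B$ exchanged. Therefore
\begin{equation}\label{key}
(Z,X)_0+\tfrac14[X,K]\in\cN\qquad(X\in\cU),
\end{equation}
where
$$\cN=\cC\otimes\spn(1,R,R')+\spn(1,f,g)\otimes\cQ$$
contains $\cU$, $(\cU,A)_0$ and $(\cU,B)_0$. Thus both $\{Z,C\}$ and
$-i[Z,Q]+\frac14[Q,K]$ lie in $\cN$. The operations $\{\cdot,C\}$ and
$[\cdot,Q]$ commute, so $Z$ can be eliminated:
\begin{equation}\label{obstr}
\{\{f,g\},C\}\otimes[Q,[R,R']]\ \in\ \{\cN,C\}+[\cN,Q]\ \subset\
\cC\otimes\mathcal E+\mathcal F\otimes\cQ .
\end{equation}
Here
$$\mathcal E=\spn(1,R,R',[R,Q],[R',Q]),\qquad
\mathcal F=\spn(1,f,g,\{f,C\},\{g,C\}).$$
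Passing to $(\cC/\mathcal F)\otimes(\cQ/\mathcal E)$, we see that (\ref{obstr})
fails if the first factor lies outside $\mathcal F$ and the second outside
$\mathcal E$.

Using one classical degree of freedom, take $f=x^2$, $g=k^2$, $C=k$. The first
factor is $4k$, while $\mathcal F=\spn(1,x^2,k^2,x)$. For a particle take
$R=q^2$, $R'=p^2$, $Q=p$. The second factor is $4p$, while
$\mathcal E=\spn(1,q^2,p^2,q)$. For $d\ge3$ take $R=e_{12}+e_{21}$,
$R'=e_{11}$, $Q=e_{23}+e_{32}$, in terms of matrix units. The second factor is
$e_{13}+e_{31}$, while
$\mathcal E=\spn(1,e_{12}+e_{21},e_{11},e_{13}-e_{31})$. In both cases we have
a contradiction.

Finally let $d=2$, with $\bullet$ translation invariant. Below, $C$ and $g$ are
polynomials. Call the first expression in (\ref{form}) $b(C,B)$.
Differentiation gives
$$C\,a(\partial B)+b(\partial C,B)+b(C,\partial B)=0 .$$
Hence $a(\partial B)=0$ and $b(\partial C,B)=-b(C,\partial B)$. Every $B$ is a
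derivative of arbitrarily high order, so $a=b=0$ and $C\bullet B=CB$. In
particular $1\bullet B=B$, and the bracket is antisymmetric as in Theorem 1.
Put $\nu(Q,B)=Q\bullet B-Q\circ B$. By (\ref{first}),
$(CQ,B)=(CQ,B)_0+\{C,\nu(Q,B)\}$, and antisymmetry gives
$$\{C,\nu(Q,gR)\}=-\{g,\nu(R,CQ)\}.$$
We also have $\partial\nu(Q,B)=\nu(Q,\partial B)$, and $\nu(Q,R)=0$ for
$R\in\cQ$. So for linear $C$ the right side vanishes. Thus $\nu(Q,gR)$ is
constant, and $\nu(Q,(\partial g)R)=0$. Consequently, on polynomial variables,
$X\bullet B=X\circ B$ for $X\in\cU$ and the bracket equals (\ref{alek}). Then
(\ref{key}) holds with $\hat A=A$, $\hat B=B$ and $\cN=\{0\}$, so the left side
of (\ref{obstr}) vanishes. This is false for the above $f,g,C$ and
$R=Q=\sigma_1$, $R'=\sigma_3$. \hfill$\square$
\medskip

The extra hypothesis for $d=2$ cannot be dropped. Write $A=A_c+\tilde A$ with
$A_c=\frac12\tr A$, and take the Lie bracket of Gil and Salcedo \cite{Gil},
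together with a square that refers to the origin of phase space:
$$(A,B)=-i[A,B]+\{A_c,B\}+\{\tilde A,B_c\},\qquad
H\bullet H=H_c^2+2H_c\tilde H+\tilde H(0,0)^2 .$$
These satisfy (\ref{post}). The last term of the square is a constant multiple
of the identity, so
$(H\bullet H,H)=2H_c\{H_c,\tilde H\}+2H_c\{\tilde H,H_c\}=0$.

The proof also supports Di\'osi's preference. For the ordinary square,
Eq.~(\ref{first}) expresses conservation of $H^2$ to first order in $\lambda$
for $H=X+\lambda B$. With $X=C$, $Y=Q$ it forces $(CQ,B)=(CQ,B)_0$. Conversely,
(\ref{defect}) is of order $\lambda^2$ for such $H$. So \emph{Aleksandrov's
bracket is the only one obeying {\rm(\ref{post})} that conserves $H^2$ to first
order in the interaction.}

More can be saved if we give up general Hamiltonians. Let $\cC$ now be the
smooth functions, let $\cQ$ have $d\ge2$ levels, and consider only
$$H=T+V(x),\qquad T=k^2/2M,\qquad v=k/M,$$
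with a fixed mass $M$ and a hermitian matrix potential $V$. Here $\{H,H\}=0$,
so (\ref{alek}) conserves $H^2$. A \emph{dynamics of degree $N\ge1$} is a
family of linear maps, $\dot A=L_VA$, such that $L_V1=0$, $L_0=v\cdot\nabla_x$,
and $L_{\lambda V}A$ is a polynomial of degree at most $N$ in $\lambda$ for all
$V$ and $A$. A bracket that gives the correct free motion and has $(1,H)=0$
defines a dynamics of degree one. Dissipative terms quadratic in the potential
are allowed in degree two.

\medskip\noindent{\bf Theorem 3.} {\it
{\rm(a)} No dynamics of degree $N$ conserves all of $H,H^2,\dots,H^{2N+1}$ for
every $V$.

{\rm(b)} There is a dynamics of degree $N$ that conserves $H,H^2,\dots,H^{2N}$
for every $V$. It is given by differential operators and preserves hermiticity.
It coincides with {\rm(\ref{alek})} if $N=1$, and also whenever
$[V,\nabla V]=0$.

{\rm(c)} Fix $V$. A dynamics of finite degree, given by differential operators,
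that conserves all powers of $T+\lambda V$ for all $\lambda$ exists if and only
if $[V,\nabla V]=0$ everywhere.}

\medskip\noindent{\it Proof.} (a) Let $\sigma(x)=\sigma_3\cos x_1+\sigma_1\sin
x_1$ on two levels, extended by the identity on the others. Then $\sigma^2=1$.
For $H=T+\lambda\sigma$ we have, as a formal power series in $s$,
$$e^{sH}=e^{sT}(\cosh s\lambda+\sigma\sinh s\lambda).$$
Apply $L_{\lambda\sigma}=\sum_{l=0}^N\lambda^lL^{(l)}$, and keep the terms with
equal powers of $s$ and $\lambda$. With $u=s\lambda$, their sum is
$y(u)=\alpha(u)\cosh u+\beta(u)\sinh u$, where
$$\alpha(u)=\sum_{l=0}^N\frac{u^l}{l!}L^{(l)}(T^l),\qquad
\beta(u)=\sum_{l=0}^N\frac{u^l}{l!}L^{(l)}(T^l\sigma).$$
The derivative $y^{(m)}(0)$ is the coefficient of $\lambda^m$ in
$L_{\lambda\sigma}H^m$. If the stated powers are conserved, it vanishes for
$0\le m\le2N+1$. But at each phase-space point $y$ solves
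$(\partial_u^2-1)^{N+1}y=0$, an equation of order $2N+2$. Hence $y=0$ and
$\alpha=\beta=0$. This contradicts $\beta(0)=v\cdot\nabla\sigma\ne0$.

(b) I use Hermite's two-point formula \cite{Her}, which is equivalent to the
diagonal Pad\'e approximation of the exponential. For a polynomial $F$ of
degree at most $2N$,
\begin{equation}\label{herm}
\frac{F(b)-F(a)}{b-a}=\sum_{l=1}^Nc_l\,(b-a)^{l-1}
\bigl[F^{(l)}(a)+(-1)^{l-1}F^{(l)}(b)\bigr],
\end{equation}
where
$$c_l=\frac{N!\,(2N-l)!}{(2N)!\;l!\,(N-l)!},\qquad c_1=\tfrac12 .$$
This is a polynomial identity, so we may take for $b$ and $a$ the commuting
operations of left and right multiplication by $H$. Put
$W_0=v\cdot\nabla V$ and $W_l=[V,W_{l-1}]$. The left side of (\ref{herm}),
applied to $W_0$, is $v\cdot\nabla_xF(H)$. Therefore
\begin{equation}\label{grad}
v\cdot\nabla_xF(H)=\sum_{l=1}^Nc_l
\bigl[W_{l-1}F^{(l)}(H)+(-1)^{l-1}F^{(l)}(H)W_{l-1}\bigr].
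\end{equation}
On the other hand, $(F(H),H)_0=v\cdot\nabla_xF(H)-W_0\circ F'(H)$. So the
bracket (\ref{alek}) cancels exactly the term $l=1$, which is the trapezoidal
rule.

To cancel the other terms, choose a real polynomial $r$ with
$r(2j)=1/(n+2j)$ for $0\le j<2N$, and put
$D=M\,r(k\cdot\partial_k)\,\Delta_k$. Since
$M\Delta_kT^j=j(n+2j-2)T^{j-1}$, we have $DT^j=jT^{j-1}$ for $j\le2N$. Hence
$D^lF(H)=F^{(l)}(H)$. By (\ref{grad}), the dynamics
\begin{equation}\label{hier}
L_VA=(A,H)_0-\sum_{l=2}^Nc_l
\bigl[W_{l-1}\,D^lA+(-1)^{l-1}(D^lA)\,W_{l-1}\bigr]
\end{equation}
conserves every such $F(H)$. The factor $W_{l-1}$ has degree $l$ in $V$ and
satisfies $W_{l-1}^\dagger=(-1)^{l-1}W_{l-1}$. For $l\ge2$ it vanishes when
$[V,\nabla V]=0$. This gives the remaining claims.

(c) If $[V,\nabla V]=0$, then (\ref{alek}) conserves all powers, by (b).
Conversely, let $L_{\lambda V}=\sum_l\lambda^lL^{(l)}$ conserve them all. It is
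a differential operator, so it annihilates $e^{sT}e^{uV}$, where $u=s\lambda$.
On a dense open set of $x$ the number of distinct eigenvalues of $V$ is locally
constant. There $V=\sum_aE_aP_a$ with smooth distinct eigenvalues $E_a$ and
smooth projectors $P_a$. At a fixed phase-space point over this set,
$$L^{(l)}\bigl(e^{sT}e^{uV}\bigr)=e^{sT}\sum_{j\ge0}s^j\,\Phi_{lj}(u).$$
The sum is finite, and each $\Phi_{lj}$ is a combination of the $e^{uE_a}$ with
matrix coefficients polynomial in $u$. Substitute $\lambda=u/s$, divide by
$e^{sT}$, and take the coefficient of $s^0$. This gives
$$\sum_a\bigl(v\cdot\nabla P_a+uP_a\,v\cdot\nabla E_a\bigr)e^{uE_a}
=\Phi_{00}(u)=-\sum_{l\ge1}u^l\,\Phi_{ll}(u).$$
The functions $u^me^{uE_a}$ are linearly independent, so $v\cdot\nabla P_a=0$
for every $v$. Hence $[V,\nabla V]=0$ on the dense set, and everywhere by
continuity. \hfill$\square$
\medskip

Part (a) assumes no locality, and uses the free motion only through
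$L_0\sigma\ne0$. For $N=1$ it also fixes the size of the violation. The
conditions $y(0)=y'(0)=y''(0)=0$ give $y'''(0)=-2\beta(0)$. So \emph{every}
dynamics of degree one that conserves $H$ and $H^2$ has the term
$-2\lambda^3v\cdot\nabla\sigma$ in the time derivative of
$(T+\lambda\sigma)^3$. For the bracket (\ref{alek}),
$$(H^3,H)_0=-\tfrac12[V,[V,v\cdot\nabla V]],$$
and at $V=\lambda\sigma$ this is exactly the unavoidable term. The failure of
the Gibbs operator to be stationary under (\ref{alek}) is known \cite{Nie}, and
temperature-dependent master equations that keep it stationary have been
constructed \cite{Lay}. The proof of (c) shows that, unless $[V,\nabla V]=0$,
no differential dynamics of finite degree annihilates $e^{-\beta H}$ at all
temperatures and couplings.

I do not claim that (\ref{hier}) preserves positivity; its role is to show that
the bound $2N$ is exact. Antisymmetry, then, is necessary but cannot be
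sufficient. With backreaction, no bracket conserves the square of every
Hamiltonian. For mechanical Hamiltonians, Aleksandrov's bracket conserves as
many successive powers of the energy as any bracket with the correct free
motion can.

\end{document}
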